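\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tl}{\tilde{\lambda}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{On amenable MF groups and quasidiagonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give an elementary proof of the theorem of Carri\'on, Dadarlat
  and Eckhardt that a countable amenable group is MF exactly when its
  C*-algebra is quasidiagonal. The proof works from the definitions.
  It uses no nuclearity, no completely positive maps and no form of
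  Voiculescu's theorem. It produces explicit finite-rank projections
  that asymptotically commute with the left regular representation.
\end{abstract}

\maketitle

\section{Introduction}

Rosenberg proved in the appendix to \cite{Hadwin} that a discrete
group with a quasidiagonal reduced C*-algebra is amenable. In their
study of the converse, Carri\'on, Dadarlat and Eckhardt introduced MF
groups (see Definition~\ref{def:mf}) and obtained the following
characterization \cite[Theorem~2.8]{CDE}.

\begin{maintheorem}
  For a countable discrete amenable group $\Gamma$, the following are
  equivalent:
  \begin{enumerate}
  \item[(i)] $\Gamma$ is MF;
  \item[(ii)] $C^*(\Gamma)$ is quasidiagonal.
  \end{enumerate}
\end{maintheorem}

The substance is in (i)$\Rightarrow$(ii). One is given approximate
matrix representations that merely separate the elements of $\Gamma$,
and must find almost invariant finite dimensional subspaces that
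exhaust a faithful representation of $C^*(\Gamma)$. The proof in
\cite{CDE} starts from the nuclearity of the C*-algebra $B$ generated
by the embedded copy of $\Gamma$. The Choi--Effros lifting theorem
\cite{CE} and Voiculescu's abstract characterization of
quasidiagonality \cite{V91} show that $B$ is quasidiagonal. A result
of Dadarlat and Deaconu then embeds $C^*(\Gamma)$ in a product of
matrix algebras over tensor powers of $B$.

There are known ways to lighten parts of this argument. The last step
can be replaced by Dadarlat's short argument with products of positive
definite functions \cite[Section~3]{Dadarlat}. For amenable groups one
can also obtain completely positive maps by averaging, as in
\cite{DOT}, instead of by lifting. What remains is the passage from
completely positive maps to projections, which rests on Voiculescu's
noncommutative Weyl--von Neumann theorem \cite{V76}. In a different
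direction, Tikuisis, White and Winter \cite[Corollary~C]{TWW} proved
that (ii), and hence (i), holds for every countable amenable group;
the elementary amenable case had been settled in \cite{ORS}. Their
theorem lies much deeper, even with Schafhauser's shorter proof
\cite{Schafhauser}. We neither use it nor reprove it.

We prove the Theorem using only F{\o}lner sets and Hilbert space
geometry. The idea is to ask for exact orthogonality where the
arguments above settle for approximate orthogonality. First, tensor
products give an approximate representation $\phi$ and a vector $v$
such that the vectors $\phi(t)^*v$ are orthonormal as $t$ runs through
a F{\o}lner set. Second, averaging over that set carries the space of
$\phi$ to an almost invariant subspace of a multiple of the regular
representation. The image of $v$ is then a wandering vector for the
whole group. Third, an explicit intertwiner moves this subspace into
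$\ell^2\Gamma$ and sends the wandering vector to $\delta_e$. This last
step, which involves no estimates, takes the place of Voiculescu's
theorem.

Several ingredients are borrowed. Lemma~\ref{lem:acin} is a form of
Ac\'in's observation on the perfect discrimination of unitaries
\cite{Acin}. Tensor powers are used to improve the separation in MF
approximations in \cite{Korchagin, Dadarlat}. The isometry of
Lemma~\ref{lem:folner} is the usual combination of Fell's absorption
principle with a F{\o}lner set, and is a dilated form of the averaging
in \cite{DOT}. What we add is the use of exact orthogonality to
produce a wandering vector, and the use of that vector in
Lemma~\ref{lem:move}.

\subsection{Organization of the paper}

The first of the three steps is carried out in
Section~\ref{subsec:orth}, and the other two in
Section~\ref{subsec:wandering}. In Section~\ref{subsec:proof} we
assemble the projections and prove the Theorem. The results of
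\cite{CDE} on paradoxical decompositions and on strong
quasidiagonality are independent of the Theorem and are not treated
here.

\subsection{Some consequences}

For residually finite amenable groups, Orfanos \cite{Orfanos}
constructed quasidiagonalizing projections on $\ell^2\Gamma$ from
F{\o}lner sets and tilings. He bounded their commutators by twice the
square root of the F{\o}lner ratio. Proposition~\ref{prop:proj} gives
explicit projections with the same bound, up to an arbitrarily small
error, for every MF group. For groups that are locally embeddable into
finite groups even the tensor products can be dropped: in
Lemma~\ref{lem:orth} one may take a local embedding followed by the
regular representation of the finite group.

\subsection{Definitions and notation}

All groups are countable and discrete. We write $\lambda$ for the left
regular representation, so that $\lambda_s\delta_t=\delta_{st}$, and
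regard $\C[\Gamma]$ as the space of finitely supported vectors in
$\ell^2\Gamma$. On a space $\ell^2\Gamma\otimes H$ we put
$\tl_s=\lambda_s\otimes 1$. A vector $\eta$ in this space is
\emph{wandering} if $(\tl_s\eta)_{s\in\Gamma}$ is an orthonormal
family. We use amenability in F{\o}lner's form: there are nonempty
finite sets $F_n\subset\Gamma$ with $|sF_n\triangle F_n|/|F_n|\to0$
for each $s\in\Gamma$.

\begin{definition}
  \label{def:qd}
  A separable C*-algebra $A$ is \emph{quasidiagonal} if there are a
  faithful representation $\pi$ of $A$ and finite-rank projections
  $P_1\leq P_2\leq\cdots$, converging strongly to $1$, such that
  $\|[\pi(a),P_n]\|\to0$ for all $a\in A$.
\end{definition}

\begin{definition}[\cite{CDE}]
  \label{def:mf}
  A group $\Gamma$ is \emph{MF} if, for some increasing sequence
  $(n_k)$, it is isomorphic to a group of unitaries in
  $\prod_k M_{n_k}(\C)\big/\sum_k M_{n_k}(\C)$, the algebra of bounded
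  sequences of matrices modulo those tending to zero in norm.
\end{definition}

By polar decomposition, every unitary in this quotient is represented
by a sequence of unitary matrices. An MF group therefore has maps
$\phi_k\colon\Gamma\to U(n_k)$ such that
\begin{equation}
  \label{eq:mf}
  \lim_k\|\phi_k(st)-\phi_k(s)\phi_k(t)\|=0
  \quad\text{and}\quad
  \limsup_k\|\phi_k(g)-\phi_k(h)\|>0
\end{equation}
for all $s,t\in\Gamma$ and all $g\neq h$ in $\Gamma$. We assume
nothing about traces, and no lower bound that is uniform in $g$ and
$h$.

\section{From approximate representations to projections}

Fix nonempty finite sets $S,F\subset\Gamma$. The \emph{defect} of a
map $\phi\colon\Gamma\to U(H)$ is
\[
  \df(\phi)=\max_{s\in S,\,t\in F}\|\phi(st)-\phi(s)\phi(t)\|.
\]
We have $\df(\phi\otimes\psi)\leq\df(\phi)+\df(\psi)$ and
$\df(1\oplus\phi)=\df(\phi)$, where the summand $1$ acts on $\C$.

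\subsection{Exact orthogonality}
\label{subsec:orth}

We begin with a fact about a single matrix.

\begin{lemma}[cf.\ \cite{Acin}]
  \label{lem:acin}
  Let $u\in U(n)$ and let $m$ be a positive integer with
  $\|u-1\|\geq\pi/m$. Then $\la(1\oplus u)^{\otimes m}w,w\ra=0$ for
  some unit vector $w$.
\end{lemma}

\begin{proof}
  There are orthonormal eigenvectors $x,y$ of $1\oplus u$ with
  eigenvalues $e^{i\theta}$ and $1$, where
  $\pi/m\leq|\theta|\leq\pi$. For $0\leq j\leq m$, the vectors
  $x_j=x^{\otimes j}\otimes y^{\otimes(m-j)}$ are orthonormal
  eigenvectors of $(1\oplus u)^{\otimes m}$ with eigenvalues
  $e^{ij\theta}$. Let $r\leq m$ be the least integer with
  $r|\theta|\geq\pi$. The points $1,e^{i\theta},\dots,e^{ir\theta}$
  cut the circle into arcs of length at most $\pi$, so some convex
  combination $\sum_j p_je^{ij\theta}$ of them is zero. Take
  $w=\sum_j\sqrt{p_j}\,x_j$.
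\end{proof}

\begin{lemma}
  \label{lem:orth}
  If $\Gamma$ is MF and $\epsilon>0$, then there are a map
  $\phi\colon\Gamma\to U(d)$ with $\df(\phi)\leq\epsilon$ and a vector
  $v\in\C^d$ such that $(\phi(t)^*v)_{t\in F}$ is orthonormal.
\end{lemma}

\begin{proof}
  Let $g,h\in F$ be distinct. By \eqref{eq:mf} we can choose first $m$
  and then $k$ so that
  \[
    \|\phi_k(g)\phi_k(h)^*-1\|\geq\frac{\pi}{m}
    \quad\text{and}\quad
    \df(\phi_k)\leq\frac{\epsilon}{m|F|^2}.
  \]
  The map $\psi_{g,h}=(1\oplus\phi_k)^{\otimes m}$ has defect at most
  $\epsilon/|F|^2$. Lemma~\ref{lem:acin}, applied to
  $u=\phi_k(g)\phi_k(h)^*$, gives a unit vector $w_{g,h}$ with
  $\psi_{g,h}(g)^*w_{g,h}\perp\psi_{g,h}(h)^*w_{g,h}$. Put
  $\phi=\bigotimes_{g\neq h}\psi_{g,h}$ and
  $v=\bigotimes_{g\neq h}w_{g,h}$. Then $\df(\phi)\leq\epsilon$. For
  $g\neq h$ in $F$, the unit vectors $\phi(g)^*v$ and $\phi(h)^*v$ are
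  orthogonal because their $(g,h)$ factors are.
\end{proof}

\subsection{Wandering vectors}
\label{subsec:wandering}

The next lemma places an approximate representation inside a multiple
of $\lambda$.

\begin{lemma}
  \label{lem:folner}
  Given a Hilbert space $H$ and a map $\phi\colon\Gamma\to U(H)$,
  define an isometry $V\colon H\to\ell^2\Gamma\otimes H$ by
  \[
    Vx=|F|^{-1/2}\sum_{t\in F}\delta_t\otimes\phi(t)^*x.
  \]
  \begin{enumerate}
  \item[(a)] For $s\in S$ we have
    $\|\tl_sV-V\phi(s)\|^2\leq\df(\phi)^2+|sF\triangle F|/|F|$.
  \item[(b)] If $(\phi(t)^*v)_{t\in F}$ is orthonormal, then $Vv$ is
    wandering.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $x$ be a unit vector, and view
  $|F|^{1/2}(\tl_sV-V\phi(s))x$ as a function from $\Gamma$ to $H$. It
  vanishes outside $sF\cup F$, and its values on $sF\triangle F$ have
  norm one. Its value at $st\in sF\cap F$ is
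  \[
    \phi(t)^*x-\phi(st)^*\phi(s)x
    =\phi(st)^*\big(\phi(st)-\phi(s)\phi(t)\big)\phi(t)^*x,
  \]
  which has norm at most $\df(\phi)$. Now sum the squares of these
  norms.

  (b) For every $s\neq e$ in $\Gamma$,
  \[
    \la\tl_sVv,Vv\ra
    =\frac{1}{|F|}\sum_{t\in F\cap s^{-1}F}
      \la\phi(t)^*v,\phi(st)^*v\ra=0.\qedhere
  \]
\end{proof}

We now return to $\ell^2\Gamma$, in such a way that the wandering
vector becomes $\delta_e$.

\begin{lemma}
  \label{lem:move}
  Suppose that $\Gamma$ is infinite. Let $X$ be a finite dimensional
  subspace of $\C[\Gamma]\otimes\C^d$ containing a wandering vector
  $\eta$. Then there is a linear map
  $L\colon\C[\Gamma]\otimes\C^d\to\C[\Gamma]$, isometric on $X$, such
  that $L\eta=\delta_e$ and $L\tl_s=\lambda_sL$ for all $s\in\Gamma$.
\end{lemma}

\begin{proof}
  The formula $W\delta_t=\tl_t\eta$ defines an isometry
  $W\colon\ell^2\Gamma\to\ell^2\Gamma\otimes\C^d$. Both $W$ and $W^*$
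  commute with left translations. Both preserve finiteness of
  supports, because $\eta$ is finitely supported. So there is a finite
  set $E\subset\Gamma$ with
  \[
    W^*X\subset\ell^2E
    \quad\text{and}\quad
    (1-WW^*)X\subset\ell^2E\otimes\C^d.
  \]
  Since $\Gamma$ is infinite, we can choose $g_1,\dots,g_d$ one at a
  time so that $E,Eg_1,\dots,Eg_d$ are pairwise disjoint. Put
  $T(\delta_t\otimes e_i)=\delta_{tg_i}$, where $(e_i)$ is the
  standard basis of $\C^d$. Then $T$ commutes with left translations
  and maps $\ell^2E\otimes\C^d$ isometrically into $(\ell^2E)^\perp$.
  Set
  \[
    L=W^*+T(1-WW^*).
  \]
  This map commutes with left translations and sends $\eta=W\delta_e$
  to $\delta_e$. For $\zeta\in X$ we have
  $\|L\zeta\|^2=\|W^*\zeta\|^2+\|(1-WW^*)\zeta\|^2=\|\zeta\|^2$.
\end{proof}

\subsection{Quasidiagonality}
\label{subsec:proof}

Composing $V$ and $L$ gives the projections.

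\begin{proposition}
  \label{prop:proj}
  Let $\Gamma$ be MF, let $S,F\subset\Gamma$ be nonempty finite sets,
  and let $\epsilon>0$. There is a finite-rank projection $P$ on
  $\ell^2\Gamma$ such that $P\delta_e=\delta_e$ and
  \[
    \|[\lambda_s,P]\|
    \leq2\Big(\epsilon^2+\frac{|sF\triangle F|}{|F|}\Big)^{1/2}
    \quad\text{for all }s\in S.
  \]
\end{proposition}

\begin{proof}
  If $\Gamma$ is finite, take $P=1$. Otherwise take $\phi$ and $v$
  from Lemma~\ref{lem:orth} and $V$ from Lemma~\ref{lem:folner}. Apply
  Lemma~\ref{lem:move} to $\eta=Vv$ and
  $X=V\C^d+\sum_{s\in S}\tl_sV\C^d$. Then $J=LV$ is an isometry from
  $\C^d$ to $\ell^2\Gamma$ with $Jv=\delta_e$, so the projection
  $P=JJ^*$ fixes $\delta_e$. For $s\in S$,
  \begin{align*}
    \|[\lambda_s,P]\|
    &=\|(\lambda_sJ)(\lambda_sJ)^*-(J\phi(s))(J\phi(s))^*\|\\
    &\leq2\|\lambda_sJ-J\phi(s)\|
     =2\|L(\tl_sV-V\phi(s))\|
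     =2\|\tl_sV-V\phi(s)\|,
  \end{align*}
  since $\tl_sV-V\phi(s)$ has range in $X$.
  Lemma~\ref{lem:folner}(a) gives the stated bound.
\end{proof}

\begin{proof}[Proof of the Theorem]
  (i)$\Rightarrow$(ii). Let $(F_n)$ be a F{\o}lner sequence. The
  classical fact that $\lambda$ is faithful on $C^*(\Gamma)$ can be
  read off from Lemma~\ref{lem:folner}(a). Indeed, if $\sigma$ is a
  unitary representation, then the isometries $V_n$ associated with
  $\sigma$ and $F_n$ satisfy $\|\tl(a)V_n-V_n\sigma(a)\|\to0$ for each
  $a$ in the group ring. Hence $\|\sigma(a)\|\leq\|\lambda(a)\|$.

  Apply Proposition~\ref{prop:proj} with $F=F_n$, $\epsilon=1/n$ and
  finite sets $S=S_n$ increasing to $\Gamma$. We obtain finite-rank
  projections $P_n$ with $P_n\delta_e=\delta_e$ and
  $\|[\lambda_s,P_n]\|\to0$ for all $s\in\Gamma$. By linearity and
  density, $\|[\lambda(a),P_n]\|\to0$ for all $a\in C^*(\Gamma)$.
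  Moreover $P_n\to1$ strongly, because
  \[
    \delta_s-P_n\delta_s=[\lambda_s,P_n]\delta_e\longrightarrow0
    \quad\text{for all }s\in\Gamma.
  \]

  A standard perturbation (cf.\ \cite[Section~7.2]{BO}) makes the
  sequence increasing. Given a finite-rank projection $Q$, let
  $R_n\leq P_n$ be the projection onto the range of $P_nQ$. Then
  $(P_n-R_n)Q=0$, so $P_n-R_n+Q$ is a projection dominating $Q$. Also
  $\|R_n-Q\|\to0$, as one sees by applying Gram--Schmidt to the image
  under $P_n$ of an orthonormal basis of the range of $Q$. Thus we can
  inductively choose $n_1<n_2<\cdots$ and finite-rank projections
  $Q_1\leq Q_2\leq\cdots$ with $\|Q_j-P_{n_j}\|<1/j$. These satisfy
  Definition~\ref{def:qd} for the representation $\lambda$.

  (ii)$\Rightarrow$(i). Take $\pi$ and $(P_k)$ as in
  Definition~\ref{def:qd}, acting on $H$. The unitaries
  $u_s=\pi(s)+1-\pi(e)$ form an injective representation of $\Gamma$
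  and asymptotically commute with $P_k$. Hence their compressions
  $a_k(s)=P_ku_sP_k\in B(P_kH)$ are asymptotically unitary and
  asymptotically multiplicative. Since $P_k\to1$ strongly,
  $\|a_k(s)-a_k(t)\|\to\|u_s-u_t\|>0$ for $s\neq t$. After adding
  identity blocks to make the matrix sizes increase, the map
  $s\mapsto(a_k(s))_k$ gives an embedding as in
  Definition~\ref{def:mf}.
\end{proof}

\end{document}
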